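\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[PAIRS WITHOUT A COMPLETE PICK FACTOR]{INTERPOLATING SEQUENCES FOR PAIRS OF SPACES WITHOUT A COMPLETE PICK FACTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Tsikalas's characterization of interpolating sequences to all pairs of kernels that have the scalar Pick property, even up to a constant. We determine how many separation conditions are needed and, for Pick pairs, obtain a sharp bound for the constant of interpolation. The Pick property for a fixed number of nodes is not enough.
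\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{The single kernel setting}
Let $\HH_k$ be a Hilbert function space on a set $X$, with kernel $k$. We always assume $k(x,x)>0$ and write $k_x=k(\cdot,x)$ and $\hat k_x=k_x/\|k_x\|$. Sequences $\Lambda\subset X$ consist of distinct points and may be finite. One calls $\Lambda$ \emph{interpolating for} $\Mult(\HH_k)$ if every bounded function on $\Lambda$ extends to a multiplier. Such a sequence is \emph{weakly separated}, meaning $\sup|\langle\hat k_x,\hat k_y\rangle|<1$ over distinct $x,y\in\Lambda$. It also satisfies, for some $C\ge1$, the \emph{Carleson measure condition}
\begin{equation}
\sum_{x\in\Lambda}\frac{|f(x)|^2}{\|k_x\|^2}\le C\|f\|^2,\qquad f\in\HH_k. \tag{CM}
\end{equation}

The converse is due to Carleson \cite{Ca} for the Hardy space (see also \cite{SS}), and to Bishop \cite{Bi} and Marshall--Sundberg \cite{MS} for the Dirichlet space. Aleman, Hartz, McCarthy and Richter \cite{AHMR} proved it for all complete Pick spaces, using the solution of the Kadison--Singer problem \cite{MSS}. Hartz \cite{Ha} gave a second proof through the column-row property.

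\subsection{Pairs of kernels}
Let $\ell$ be a second kernel on $X$. Following \cite{AHMR}, we call $\Lambda$ \emph{interpolating for} $\Mult(\HH_k,\HH_\ell)$ if for each bounded $w:\Lambda\to\CC$ some $\phi\in\Mult(\HH_k,\HH_\ell)$ satisfies $\phi(x)=w(x)\|\ell_x\|/\|k_x\|$ on $\Lambda$. The \emph{constant of interpolation} $M$ is the least number for which $\|\phi\|\le M\|w\|_\infty$ can always be achieved. Put
\[
\epsilon_n=\inf\dist\big(\hat\ell_z,\spn\{\hat\ell_x:x\in E\}\big),\qquad \delta=\inf_n\epsilon_n,
\]
where $z\in\Lambda$, $E\subset\Lambda\setminus\{z\}$ and $|E|\le n-1$. The sequence is \emph{$n$-weakly separated by $\ell$} if $\epsilon_n>0$, and \emph{strongly separated by $\ell$} if $\delta>0$. Since $\epsilon_1=1$, the case $n=1$ imposes nothing. Below, (CM) always refers to $\HH_k$.

\begin{theorem}[Tsikalas {\cite[Theorem 1.4]{Ts}}]\label{T}
Let $k$ be a normalized complete Pick kernel such that $\ell/k$ is positive semi-definite. The interpolating sequences for $\Mult(\HH_k,\HH_\ell)$ are exactly those that satisfy (CM) and are $n$-weakly separated by $\ell$ for all $n$.
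\end{theorem}

Tsikalas also showed that no $n$ fixed in advance will do. His proof multiplies interpolants by elements of $\Mult(\HH_k)$ and invokes \cite{Ha}, so it depends on the complete Pick factor. The natural setting of the problem is wider. The pair $(k,\ell)$ has the \emph{Pick property} if, for every finite $E\subset X$ and $\phi:E\to\CC$, positivity of
\begin{equation}\label{pick}
N_\phi=\big[\ell(x,y)-\phi(x)\overline{\phi(y)}k(x,y)\big]_{x,y\in E}
\end{equation}
implies that $\phi$ extends to an element of $\Mult(\HH_k,\HH_\ell)$ of norm at most $1$. The pairs in Theorem \ref{T} have this property, as do those of Shimorin \cite{Sh} and the more general complete Pick pairs of McCullough and Tsikalas \cite{MT}. Even for $k=\ell$ it is weaker than the complete Pick property \cite{Se}. For general Pick pairs, the available description of interpolating sequences \cite[Proposition 4.1]{AHMR} requires a lower bound for an infinite Gram matrix.

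\begin{question}\label{Q}
For which pairs does Theorem \ref{T} hold? How many of the separation conditions are needed, and how large can $M$ be?
\end{question}

\subsection{Main results}
For Pick pairs we obtain the following sharp answer.

\begin{theorem}\label{A}
Let $(k,\ell)$ have the Pick property. A sequence is interpolating for $\Mult(\HH_k,\HH_\ell)$ if and only if it satisfies (CM) with some constant $C$ and is $\lfloor C\rfloor$-weakly separated by $\ell$. In this case
\begin{equation}\label{bounds}
M\le\frac{C}{\delta}\qquad\text{and}\qquad
\delta^2\ge e^{1-C}\,\frac{n+1-C}{n}\,\epsilon_n^2\quad\text{for all }n\ge\lfloor C\rfloor .
\end{equation}
For each integer $C\ge2$, the number $\lfloor C\rfloor$ cannot be lowered, and $C/\delta$ cannot be replaced by $cC/\delta$ with $c<1$.
\end{theorem}

The proof, completed in Section \ref{S4}, uses neither \cite{MSS} nor \cite{Ha}. If the exact constant is not wanted, much less than the Pick property suffices.

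\begin{definition}
Let $K\ge1$. The pair has the \emph{$K$-Pick property on $\Lambda$} if every $\phi$ on a finite set $E\subset\Lambda$ with $N_\phi\ge0$ extends to a multiplier on $X$ of norm at most $K$.
\end{definition}

\begin{theorem}\label{B}
Let $k,\ell$ be arbitrary kernels. A sequence $\Lambda$ is interpolating for $\Mult(\HH_k,\HH_\ell)$ if and only if
\begin{itemize}
\item[(i)] it satisfies (CM) with some constant $C$,
\item[(ii)] it is $\lfloor C\rfloor$-weakly separated by $\ell$, and
\item[(iii)] the pair has the $K$-Pick property on $\Lambda$ for some $K$.
\end{itemize}
\end{theorem}

This is proved in Section \ref{S3}. In particular, the conclusion of Theorem \ref{T} holds for every pair that has the Pick property up to a constant. In Section \ref{S5} we show that the number of nodes cannot be restricted. The \emph{$N$-point Pick property} is the Pick property for sets with $|E|\le N$.

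\begin{theorem}\label{C}
For every $N$ there are a pair $(k,\ell)$ with the $N$-point Pick property and a sequence that satisfies (CM) and is strongly separated by $\ell$, but is not interpolating for $\Mult(\HH_k,\HH_\ell)$. The kernel $k$ can be taken to be a restriction of the Szeg\H{o} kernel.
\end{theorem}

\section{PRELIMINARIES}

\subsection{Multipliers}
We refer to \cite{AM} for background. A function $\phi$ is a contractive multiplier exactly when \eqref{pick} is positive for every finite $E$, and $M_\phi^*\ell_x=\overline{\phi(x)}k_x$. Hence balls of $\Mult(\HH_k,\HH_\ell)$ are compact for pointwise convergence, and the Pick property passes to restrictions of the pair to subsets. Rescaling the kernels affects none of our hypotheses or constants. Except in Subsections \ref{S41} and \ref{S42}, we therefore assume $k(x,x)=\ell(x,x)=1$. We write $1_x$ for the indicator function of $\{x\}$.

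\subsection{Grammians}
Let $G_E(k)=[k(x,y)]_{x,y\in E}$. Condition (CM) says that $G_\Lambda(k)\le CI$. If $E$ is finite and $G_E(\ell)$ is invertible, then
\begin{equation}\label{inv}
\big(G_E(\ell)^{-1}\big)_{zz}=\dist\big(\ell_z,\spn\{\ell_x:x\in E\setminus\{z\}\}\big)^{-2}.
\end{equation}

\begin{lemma}\label{gram}
\textup{(a)} If $\Lambda$ is interpolating, then $G_\Lambda(k)$ is bounded and $G_\Lambda(\ell)$ is bounded below. In particular, $\delta>0$.

\textup{(b)} If $G_\Lambda(k)\le CI$, $G_\Lambda(\ell)\ge cI>0$ and the pair has the $K$-Pick property on $\Lambda$, then $\Lambda$ is interpolating and $M\le K\sqrt{C/c}$.
\end{lemma}

\begin{proof}
Part (a) is \cite[Proposition 4.1(i)]{AHMR}. For (b), argue as in that paper: if $|\phi|\le\sqrt{c/C}$ on $\Lambda$, then $N_\phi\ge0$ on all finite subsets, and compactness gives an extension of norm at most $K$.
\end{proof}

The paving theorem \cite[Theorem 6.1]{MSS} states that for each $\varepsilon>0$ there is $r$ such that every finite Hermitian matrix $T$ with zero diagonal admits a partition of its indices into $r$ sets whose principal submatrices have norm at most $\varepsilon\|T\|$. Applied to the off-diagonal part of $H$, it gives the following.

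\begin{lemma}\label{pave}
For each $b\ge1$ there is $r(b)$ with this property. If $0\le H\le bI$ is a finite matrix with diagonal entries at least $1$, its indices can be partitioned into at most $r(b)$ sets $A$ with $H_A\ge\frac12I$.
\end{lemma}

\section{A characterization of $\Mult(\HH_k,\HH_\ell)$-interpolating sequences}\label{S3}

\subsection{From weak to strong separation}
For finite sets $\emptyset\ne A\subset E$, let $\beta_\ell(A,E)$ be the largest $c$ such that
\[
\Big\|\sum_{x\in E}a_x\ell_x\Big\|^2\ge c\sum_{x\in A}|a_x|^2\qquad\text{for all }a\in\CC^E.
\]
Define $\beta_k$ likewise. Thus $\beta_\ell(\{z\},E)$ is the squared distance from $\ell_z$ to the span of the other $\ell_x$, $x\in E$. Multipliers between two spaces cannot be multiplied together, and the next lemma serves as a substitute.

\begin{lemma}\label{transfer}
Assume the $K$-Pick property on $\Lambda$. If $D,E\subset\Lambda$ are finite and $\emptyset\neq A\subset D\cap E$, then
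\[
\beta_\ell(A,E\cup D)\ge\frac{\beta_\ell(A,E)\,\beta_k(A,D)}{K^2\|G_A(k)\|}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=(\beta_\ell(A,E)/\|G_A(k)\|)^{1/2}$. The function equal to $\alpha$ on $A$ and to $0$ on $E\setminus A$ has a positive Pick matrix, so it extends to a multiplier $\phi$ with $\|\phi\|\le K$. For $h=\sum_{E\cup D}a_x\ell_x$ we have
\[
M_\phi^*h=\alpha\sum_{x\in A}a_xk_x+\sum_{x\in D\setminus E}\overline{\phi(x)}a_xk_x .
\]
Only points of $D$ occur here. Hence $K^2\|h\|^2\ge\alpha^2\beta_k(A,D)\sum_A|a_x|^2$.
\end{proof}

For $K=1$, the next argument takes the place of the Blaschke-type products in \cite[Theorem 9.43]{AM} and \cite{Ts}.

\begin{proposition}\label{strong}
Assume (CM) with constant $C$ and the $K$-Pick property on $\Lambda$, and let $n\ge\lfloor C\rfloor$. If $\epsilon_n>0$, then $\delta>0$. If $K=1$, the second inequality in \eqref{bounds} holds.
\end{proposition}

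\begin{proof}
Fix a finite set $Y\subset\Lambda$ and $z\in Y$. We bound $\beta_\ell(\{z\},Y)$ from below. If $|Y|\le n$, it is at least $\epsilon_n^2$. Otherwise, list $Y\setminus\{z\}$ as $x_1,x_2,\dots$ so that $t_j=|k(x_j,z)|^2$ is non-increasing. Testing (CM) on $k_z$ gives $\sum t_j\le S:=C-1<n$. Hence $t:=t_n\le S/n<1$. The set $E=\{z,x_1,\dots,x_{n-1}\}$ satisfies $\beta_\ell(\{z\},E)\ge\epsilon_n^2$.

Suppose $K=1$. We adjoin the other points one at a time, using Lemma \ref{transfer} with $A=\{z\}$ and $D=\{z,x_j\}$. This yields
\[
\beta_\ell(\{z\},Y)\ge\epsilon_n^2\prod_{j\ge n}(1-t_j).
\]
We may assume $t>0$. Note that $\sum_{j\ge n}t_j\le S-(n-1)t\le t+S(1-t)$. By convexity of $-\log(1-s)$,
\[
-\sum_{j\ge n}\log(1-t_j)\le\frac{-\log(1-t)}{t}\big(t+S(1-t)\big)\le-\log\Big(1-\frac Sn\Big)+S.
\]
This is the required estimate.

For general $K$ we adjoin a bounded number of groups instead. Each $x_j$ with $j\ge n$ and $t_j>\frac18$ forms a group by itself. By Lemma \ref{pave}, the remaining $x_j$ with $j\geq n$ fall into at most $r(C)$ sets on which $G(k)\ge\frac12I$. Cut each of these sets into groups with $\sum t_j\le\frac14$, in such a way that all its groups but one have $\sum t_j>\frac18$. The projection of $k_z$ onto the span of such a group has squared norm at most $2\cdot\frac14$.

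There are at most $8C+r(C)$ groups in all, and every group $D$ satisfies
\[
\beta_k(\{z\},D\cup\{z\})\ge\gamma:=\min\{\tfrac12,1-S/n\}.
\]
Lemma \ref{transfer} now gives $\beta_\ell(\{z\},Y)\ge\epsilon_n^2(\gamma/K^2)^{8C+r(C)}$.
\end{proof}

\subsection{Necessary and sufficient conditions}
The use of paving in interpolation goes back to \cite{AHMR}. Here it is applied to both kernels.

\begin{proof}[Proof of Theorem \ref{B}]
If $\Lambda$ is interpolating, (i) and (ii) follow from Lemma \ref{gram}(a). Since $N_\phi\ge0$ forces $|\phi|\le1$, (iii) holds with $K=M$.

Conversely, assume (i)--(iii). Then $\delta>0$ by Proposition \ref{strong}. Let $Y\subset\Lambda$ be finite, and partition it into at most $r(C)$ sets $D$ with $G_D(k)\ge\frac12I$. Fix one such $D$. Let $L$ be the Gram matrix of the projections of the $\ell_x$, $x\in D$, onto the orthogonal complement of $\{\ell_y:y\in Y\setminus D\}$. Then $L^{-1}$ is a principal submatrix of $G_Y(\ell)^{-1}$, so its diagonal entries are at most $\delta^{-2}$ by \eqref{inv}.

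We have no upper bound for $L$, so we pass to $H=(L^{-1}+\delta^{-2}I)^{-1}$. It satisfies
\[
H\le L,\qquad H\le\delta^2I,\qquad H_{xx}\ge1/(H^{-1})_{xx}\ge\delta^2/2 .
\]
Lemma \ref{pave}, applied to $2\delta^{-2}H$, partitions $D$ into at most $r(2)$ sets $A$ with $L_A\ge H_A\ge\frac14\delta^2I$. In other words, $\beta_\ell(A,A\cup(Y\setminus D))\ge\delta^2/4$. Since $\beta_k(A,D)\ge\frac12$, Lemma \ref{transfer} gives $\beta_\ell(A,Y)\ge\delta^2/(8K^2C)$. Summing over all the sets $A$, for all $D$, we obtain
\[
G_Y(\ell)\ge\frac{\delta^2}{8K^2C\,r(2)\,r(C)}\,I .
\]
The bound is independent of $Y$, so Lemma \ref{gram}(b) applies.
\end{proof}

\section{What is the best constant of interpolation?}\label{S4}

Call $\ell$ \emph{irreducible} if the graph joining $x$ to $y$ when $\ell(x,y)\ne0$ is connected. The bound $M\le C/\delta$ will come from the following result.

\begin{theorem}\label{outer}
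Let $(k,\ell)$ have the Pick property on a finite set $X$, with $\ell$ irreducible and invertible as a matrix. For every $h\in\HH_\ell$ there is $F\in\HH_k$ such that $\|F\|=\|h\|$ and
\begin{equation}\label{star}
\|M_\xi^*h\|_{\HH_k}\le\|\xi F\|_{\HH_\ell}\qquad\text{for all }\xi:X\to\CC .
\end{equation}
\end{theorem}

The function $F$ is modelled on the outer factor of $h$ in the factorizations of Jury--Martin \cite{JM} and Aleman--Hartz--McCarthy--Richter \cite{Free}. Those rest on the complete Pick property, which we replace by continuity arguments.

In Subsections \ref{S41} and \ref{S42}, $X$ is finite and $\ell$ is invertible, so every function on $X$ is a multiplier. The matrix $k$ may be singular.

\subsection{Strict pairs}\label{S41}
Let $\|\phi\|=1$. A \emph{maximal vector} of $\phi$ is a nonzero $F\in\HH_k$ with $\|\phi F\|=\|F\|$. Writing $h=\phi F=\sum a_x\ell_x$, we then have
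\begin{equation}\label{max}
F=M_\phi^*h=\sum_x\overline{\phi(x)}a_xk_x,\qquad N_\phi a=0.
\end{equation}
Conversely, every nonzero $a\in\ker N_\phi$ produces a maximal vector in this way.

We call $\phi$ \emph{simple} if $\dim\ker N_\phi=1$, and then put $\pi_k[\phi]=[a]$. Brackets denote points of the projective space $\mathbb P(\CC^X)$. Simplicity means that the top eigenvalue of the Hermitian matrix $\ell^{-1/2}[\phi(x)k(x,y)\overline{\phi(y)}]\ell^{-1/2}$ is simple. It is therefore an open condition, and where it holds, the norm of $\phi$ and $\pi_k[\phi]$ are smooth functions of $(k,\phi)$.

\begin{definition}
The pair is \emph{strict} if no maximal vector of any norm one multiplier has a zero in $X$.
\end{definition}

In a strict pair every norm one multiplier is simple, because any two-dimensional space of functions contains a nonzero function with a zero.

\begin{lemma}\label{restrict}
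A strict pair has the Pick property, and its restrictions to subsets are strict.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be a function on $B\subset X$, and let $\phi$ be an extension of least norm. After scaling, $\|\phi\|=1$. Take $F,h,a$ as in \eqref{max}, with $\|F\|=1$. The derivative of $\|\phi+t\xi\|^2$ at $t=0$ is
\[
2\operatorname{Re}\langle\xi F,h\rangle=2\operatorname{Re}\sum_x\xi(x)F(x)\overline{a_x}.
\]
It vanishes for all $\xi$ supported off $B$. Since $F$ has no zeros, $a$ is supported in $B$. Thus $N_\psi$ is positive and singular, so $\psi$ has norm one on $B$. This proves the Pick property. Null vectors of $N_\psi$ are null vectors of $N_\phi\ge0$, so maximal vectors of $\psi$ are restrictions of maximal vectors of $\phi$.
\end{proof}

\begin{lemma}\label{hankel}
In a strict pair, \eqref{star} holds whenever $F$ is a maximal vector of $\phi$ and $h=\phi F$.
\end{lemma}

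\begin{proof}
Put $\theta_x=a_x/\overline{F(x)}$, and define conjugate-linear Hankel-type operators $T:\HH_\ell\to\HH_k$ and $T':\HH_k\to\HH_\ell$ by
\[
Tg=\sum_x\theta_x\overline{g(x)}\,k_x,\qquad T'f=\sum_x\theta_x\overline{f(x)}\,\ell_x .
\]
Then $\langle Tg,f\rangle=\langle T'f,g\rangle$. Hence $W=TT'$ is a linear operator with $\langle Wf,f\rangle=\|T'f\|^2$, and $\|W\|=\|T\|^2$. Since $T(\xi F)=M_\xi^*h$, we must show that $\|W\|\le1$. Note that $T'F=h$ and $Th=F$, so $WF=F$.

We claim that $1$ is a simple eigenvalue of $W$. If not, there is $f_1\ne0$ that has a zero and satisfies $Wf_1=f_1$. The functions $f_t=(1-t)F+tf_1$ are nonzero and fixed by $W$. Let $t_0\in(0,1]$ be the first $t$ for which $f_t$ has a zero. For $0\le t<t_0$ put $g_t=T'f_t$ and $\psi_t=g_t/f_t$. Then
\[
M_{\psi_t}f_t=g_t,\qquad
M_{\psi_t}^*g_t=\sum_x\overline{\psi_t(x)}\,\theta_x\overline{f_t(x)}\,k_x=Tg_t=f_t .
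\]
So $1$ is an eigenvalue of $M_{\psi_t}^*M_{\psi_t}$ for all these $t$. It is the top eigenvalue at $t=0$, since $\psi_0=\phi$. By strictness the top eigenvalue is always simple, so the set of $t$ at which it equals $1$ is open as well as closed. Therefore $\|\psi_t\|=1$ on $[0,t_0)$.

Let $\psi$ be a limit point of $\psi_t$ as $t\to t_0$. Then $\|\psi\|=1$ and $\|\psi f_{t_0}\|=\|T'f_{t_0}\|=\|f_{t_0}\|$. So $f_{t_0}$ is a maximal vector with a zero. This contradiction proves the claim.

Rescaling $F$ does not change $W$, so $W$ is a continuous function of $\phi$ on the connected set $\{\|\phi\|=1\}$. By the claim, the number of eigenvalues of $W$ greater than $1$ is constant on this set. Fix $x\in X$. Lemma \ref{restrict} provides a norm one $\phi$ with $|\phi(x)|^2=\ell(x,x)/k(x,x)$. For this $\phi$ we have $a=1_x$, so $W$ has rank one. The number in question is therefore zero.
\end{proof}

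\begin{lemma}\label{diffeo}
\textup{(a)} Suppose that $\phi$ is simple, its maximal vector $F$ has no zeros, and \eqref{star} holds with $h=\phi F$. Then the derivative of $\pi_k$ at $[\phi]$ is invertible.

\textup{(b)} For a strict pair, $\pi_k$ is a diffeomorphism of $\mathbb P(\CC^X)$.
\end{lemma}

\begin{proof}
(a) Represent a vector in the kernel of the derivative by a smooth curve $\phi_t$ of norm one multipliers, with $\phi_0=\phi$ and velocity $\xi$ at $0$. Choose $h_t$ smoothly so that $h_0=h$ and $M_{\phi_t}M_{\phi_t}^*h_t=h_t$. By assumption, the velocity of $h_t$ at $0$ lies in $\CC h$. Differentiation therefore gives $\xi F+M_\phi M_\xi^*h=0$. By \eqref{star},
\[
\|\xi F\|=\|M_\phi M_\xi^*h\|\le\|M_\xi^*h\|\le\|\xi F\| .
\]
Equality holds throughout, so simplicity gives $M_\xi^*h=cF$ for some scalar $c$. Thus $\xi F=-c\phi F$ and $\xi=-c\phi$, which represents the zero tangent vector.

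(b) By (a) and Lemma \ref{hankel}, $\pi_k$ is a local diffeomorphism of a compact connected manifold to itself, hence a covering map. Projective space is simply connected.
\end{proof}

\subsection{Approximation by strict pairs}\label{S42}
We call $(k,\ell)$ \emph{approximable} if $k$ is a limit of kernels $k^{(m)}$ such that each $(k^{(m)},\ell)$ is strict. By Lemma \ref{restrict}, this property passes to subsets.

\begin{lemma}\label{onepoint}
Suppose there is a point $z\in X$ at which no maximal vector of a simple multiplier vanishes. Then $(k,\ell)$ is approximable.
\end{lemma}

\begin{proof}
For $\phi:X\to\CC$ and $d:X\to[0,\infty)$, consider the Hermitian form
\[
Q_{\phi,d}(f)=\|f\|_{\HH_k}^2-\|\phi f\|_{\HH_\ell}^2-\sum_xd(x)|f(x)|^2,\qquad f\in\HH_k .
\]
For $S\subset X$, consider two assertions about all $\phi$ and all $d$ supported in $S$.
\begin{itemize}
\item[($\mathrm A_S$)] If $Q_{\phi,d}\ge0$ has one-dimensional null space $\CC F$, then $F(z)\ne0$.
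\item[($\mathrm B_S$)] If $Q_{\phi,d}$ is positive definite, its reproducing kernel $R$ satisfies $R(z,y)\ne0$ for all $y\in X$.
\end{itemize}
The hypothesis is ($\mathrm A_\emptyset$).

\emph{Step 1: ($\mathrm A_S$) implies ($\mathrm B_S$).} Fix $y$, and write $w=\phi(y)$ and $p=(\phi|_{X\setminus\{y\}},d)$. Let $\mathcal O$ be the set of $p$, with $d$ supported in $S$, for which $Q=Q_{\phi,d}$ is positive definite for some $w$. Since $Q(f)$ is concave in $(\phi,d)$, the set $\mathcal O$ is convex. It contains $0$.

Let $p\in\mathcal O$. On $\{f(y)=0\}$ the form $Q$ is independent of $w$ and positive definite. So for each $w\in\CC$ it has a unique minimizer $f_w$ on $\{f(y)=1\}$. On this hyperplane $\phi f=\phi'f+w1_y$, where $\phi'=\phi-w1_y$, so $Q(f)$ is given there by a Hermitian form in $(f,w)$. It follows that $f_w$ is a complex-affine function of $w$, and that
\[
Q(f_w)=\alpha\big(\rho^2-|w-w_0|^2\big)
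\]
with $\alpha,\rho>0$. All these quantities are continuous in $p$.

The form $Q$ is positive definite exactly when $|w-w_0|<\rho$, and then $f_w=R(\cdot,y)/R(y,y)$. When $|w-w_0|=\rho$, it is semi-definite with null space $\CC f_w$. By ($\mathrm A_S$), the affine function $w\mapsto f_w(z)$ has no zero on this circle. By Rouch\'e's theorem, its number of zeros in the disc is independent of $p\in\mathcal O$. For $p=0$ we have $f_w=k_y/k(y,y)$, so the function is constant and that number is zero.

\emph{Step 2: ($\mathrm A_S$) and ($\mathrm B_S$) imply ($\mathrm A_{S\cup\{y\}}$).} Let $d$ be supported in $S$ and $t>0$. Suppose $Q_{\phi,d+t1_y}\ge0$ has null space $\CC F$. Then $Q_{\phi,d}\ge0$ has null space $\{f\in\CC F:f(y)=0\}$. If $F(y)=0$, apply ($\mathrm A_S$). Otherwise $Q_{\phi,d}$ is positive definite, and $Q_{\phi,d}(F,f)=tF(y)\overline{f(y)}$ for all $f$. Thus $F=tF(y)R(\cdot,y)$, and ($\mathrm B_S$) applies.

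\emph{Step 3.} By induction, ($\mathrm A_X$) and ($\mathrm B_X$) hold. Let $d\equiv\varepsilon>0$ be small, and let $k^\varepsilon$ be the reproducing kernel of $Q_{0,d}$. Since $k^\varepsilon\to k$ as $\varepsilon\to0$, it suffices to show that $(k^\varepsilon,\ell)$ is strict.

If $\phi$ has norm one for this pair, then $Q_{\phi,d}\ge0$, and the maximal vectors are the nonzero elements of its null space $V$. Setting $d$ equal to zero on $J\subset X$ changes the null space to $V_J=\{f\in V:f|_J=0\}$. Suppose $V_{\{z\}}\ne0$. Since $V_X=0$, adding points one at a time produces $J\ni z$ with $\dim V_J=1$, contrary to ($\mathrm A_X$). Hence $V_{\{z\}}=0$, so $V=\CC F$ with $F(z)\ne0$. As in Step 2, $F$ is a multiple of $R(\cdot,z)$, where $R$ is the kernel of the positive definite form $Q_{\phi,d-\varepsilon1_z}$. By ($\mathrm B_X$), $F$ has no zeros.
\end{proof}

The Pick property enters through a winding number.

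\begin{lemma}\label{winding}
Let $(k,\ell)$ have the Pick property, and suppose its restriction to $B\subset X$ is approximable. Let $z\notin B$ be such that $\ell(z,\cdot)$ is not identically zero on $B$. Let $\phi_0$ be a simple multiplier of the restricted pair, with null vector $a^0$. If $F_0=\sum_{x\in B}\overline{\phi_0(x)}a^0_xk_x$ has no zero in $B$, then $F_0(z)\ne0$.
\end{lemma}

\begin{proof}
For $\phi,a\in\CC^B$ put
\[
U(\phi,a)=\sum_{x\in B}k(z,x)\overline{\phi(x)}a_x,\qquad L(a)=\sum_{x\in B}\ell(z,x)a_x .
\]
Suppose $N_\phi\ge0$ and $N_\phi a=0$, and extend $\phi$ contractively to $X$. Then $a$ is a null vector of the larger Pick matrix, whose row $z$ gives $L(a)=\phi(z)U(\phi,a)$. Therefore
\begin{equation}\label{LU}
|L(a)|\le\frac{\|\ell_z\|}{\|k_z\|}\,|U(\phi,a)|\qquad\text{whenever }N_\phi\ge0,\ N_\phi a=0 .
\end{equation}

Assume that $F_0(z)=U(\phi_0,a^0)=0$. Then $L(a^0)=0$. Choose $b$ with $L(b)=1$, and let $\Sigma$ be the projective line consisting of the points $[a^0+tb]$, $t\in\CC$, together with $[b]$ at $t=\infty$. On $\Sigma$, the functional $L$ vanishes only at $t=0$.

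From now on we work on $B$. Take strict pairs $(k^{(m)},\ell)$ with $k^{(m)}\to k$, and fix $x_0\in B$. Using Lemma \ref{diffeo}(b), define
\[
u_m([a])=\frac{U(\phi,a)}{\sum_xk^{(m)}(x_0,x)\overline{\phi(x)}a_x},\qquad[\phi]=\pi_{k^{(m)}}^{-1}[a],\quad[a]\in\Sigma .
\]
The quotient does not depend on the representatives. Its denominator is a value of a maximal vector, hence nonzero. So $u_m$ is a continuous function on the sphere $\Sigma$.

Since $\phi_0$ is simple, its null vectors for $k^{(m)}$ (after normalizing $\phi_0$) can be chosen to converge to $a^0$. Passing to the limit in Lemma \ref{hankel} gives \eqref{star} for $k$, $F_0$ and $\phi_0F_0$. By Lemma \ref{diffeo}(a) and the implicit function theorem, for $k'$ near $k$ the map $\pi_{k'}$ has a local inverse on a fixed neighborhood of $[a^0]$, jointly smooth in $(k',[a])$. For $k'=k^{(m)}$ it must agree with the global inverse. Thus, near $t=0$, the $u_m$ converge uniformly to a smooth function $u$, given by the same formula with $k$ in place of $k^{(m)}$.

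We have $u(0)=0$, while \eqref{LU} gives $|u(t)|\ge c|t|$ near $0$ for some $c>0$. Hence the real derivative of $u$ at $0$ is invertible, and $u$ has winding number $\pm1$ on a small circle $|t|=\rho$. The same is true of $u_m$ for large $m$. Consequently, $u_m$ has a zero $[a^m]$ in the complementary disc $\{\rho\le|t|\le\infty\}$ of $\Sigma$.

Normalize $a^m$ and the corresponding multiplier $\phi_m$ to have norm one. The $\phi_m$ are pointwise bounded, so along a subsequence $a^m\to a$ and $\phi_m\to\phi$. Then $N_\phi\ge0$, $N_\phi a=0$, $U(\phi,a)=0$ and $L(a)\ne0$. This contradicts \eqref{LU}.
\end{proof}

\begin{proposition}\label{approx}
If $(k,\ell)$ has the Pick property and $\ell$ is irreducible, then $(k,\ell)$ is approximable.
\end{proposition}

\begin{proof}
We use induction on $|X|$. A pair on one point is strict. For $|X|>1$, let $z$ be a leaf of a spanning tree of the graph of $\ell$. Then $\ell$ is irreducible on $X\setminus\{z\}$, so the pair is approximable there. We verify the hypothesis of Lemma \ref{onepoint}.

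Suppose a simple $\phi$ has a maximal vector $F$ with $F(z)=0$. Let $B=\{x:F(x)\ne0\}$. As $B\subset X\setminus\{z\}$, the pair on $B$ is approximable. Every extension of $\phi|_B$ maps $F$ to $\phi F$, and so has norm at least $1$. By the Pick property, $\phi|_B$ has norm one on $B$. Its null vectors are null vectors of $N_\phi$. Hence $\phi|_B$ is simple, and the associated function $F_0$ of Lemma \ref{winding} is a nonzero multiple of $F$.

By irreducibility, some $z'\notin B$ has $\ell(z',\cdot)\not\equiv0$ on $B$. Lemma \ref{winding} gives $F(z')\ne0$, contrary to the definition of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
Let $h=\sum a_x\ell_x\ne0$, and take $k^{(m)}\to k$ as in Proposition \ref{approx}. By Lemma \ref{diffeo}(b), there is a norm one multiplier $\phi_m$ of $(k^{(m)},\ell)$ with null vector $a$. The maximal vector $F_m=\sum\overline{\phi_m(x)}a_xk^{(m)}_x$ has norm $\|h\|$, and it satisfies \eqref{star} for that pair by Lemma \ref{hankel}. Pass to a subsequence with $\phi_m\to\phi$, and put $F=\sum\overline{\phi(x)}a_xk_x$. The squares of all the norms involved are continuous functions of the kernel and the multiplier, so both conclusions hold for $F$.
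\end{proof}

\subsection{The sharp estimate}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity is Lemma \ref{gram}(a). For the converse, Proposition \ref{strong} with $K=1$ gives $\delta>0$ and the second inequality in \eqref{bounds}. We claim that
\begin{equation}\label{sharp}
G_Y(\ell)\ge\frac{\delta^2}{C}\,I\qquad\text{for every finite }Y\subset\Lambda .
\end{equation}
The matrix $G_Y(\ell)$ is invertible, and it is the direct sum of its irreducible blocks. So we may assume that it is irreducible and apply Theorem \ref{outer} to the pair on $Y$. Given $h=\sum a_x\ell_x$, take $\xi=1_x$ in \eqref{star}. By \eqref{inv}, $\|1_x\|_{\HH_\ell}\le1/\delta$, and hence $|a_x|\le|F(x)|/\delta$. Therefore
\[
\delta^2\sum_{x\in Y}|a_x|^2\le\sum_{x\in Y}|F(x)|^2\le C\|F\|^2=C\|h\|^2,
\]
which is \eqref{sharp}. Lemma \ref{gram}(b) now gives $M\le C/\delta$. Sharpness follows from the next example, whose first part is a variant of \cite[Remark 3.5]{Ts}.
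\end{proof}

\begin{exmp}
Let $\Lambda=X$ have $n\ge2$ points, and let $k\equiv1$. Then $C=n$ and $\Mult(\HH_k,\HH_\ell)=\HH_\ell$ isometrically, so the Pick property holds for every $\ell$. Let $J$ be the all-ones matrix. For $0\le\gamma<1$ put
\[
\ell=\kappa^{-1}\Big(I-\frac{1-\gamma}{n}J\Big),\qquad\kappa=1-\frac{1-\gamma}{n}.
\]
If $\gamma=0$, any $n-1$ of the $\ell_x$ are independent, but all $n$ are dependent. So $\Lambda$ is $(n-1)$-weakly separated and not interpolating.

If $\gamma>0$, then $\ell^{-1}=\kappa\big(I+(\gamma^{-1}-1)J/n\big)$. Interpolating the constant $1$ gives $M^2\ge\kappa n/\gamma$. By \eqref{inv},
\[
M^2\delta^2\ge\frac{n^2}{n\gamma+1-\gamma}\longrightarrow C^2\qquad(\gamma\to0).
\]
\end{exmp}

\begin{remark}
When $k$ is a complete Pick factor of $\ell$, inequality \eqref{sharp} can also be extracted from Hartz's column-row theorem \cite[Theorem 3.18]{Ha}. Conversely, Theorem \ref{outer} gives the column-row property with constant $1$ for every Pick pair, on any set, in which $\ell$ is irreducible and has linearly independent kernel functions. Indeed, suppose $\sum_i\|\xi_if\|^2\le\|f\|^2$ on $\HH_k$. Let $h$ be a combination of the $\ell_x$ over a finite set on which $\ell$ is irreducible. Applying Theorem \ref{outer} on that set gives $\sum_i\|M_{\xi_i}^*h\|^2\le\|F\|^2=\|h\|^2$, and such $h$ are dense.
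\end{remark}

\begin{remark}
With a complete Pick factor, there is also a bounded linear operator of interpolation \cite[Theorem 3.2]{Ts}. Our proofs do not produce one, and we leave its existence for general Pick pairs open.
\end{remark}

\section{Do finitely many nodes suffice?}\label{S5}

We use the following result \cite[Proposition 4.4]{AHMR}: if $k$ is an irreducible complete Pick kernel and $g$ is a kernel, then $(k,gk)$ has the Pick property. Our counterexample has the form $\ell=gk$, where $g$ is positive on small sets but not globally.

\begin{proof}[Proof of Theorem \ref{C}]
For integers $x,y$, let
\[
k(x,y)=\frac{2i}{x-y+2i}=\int_0^\infty2e^{-2s}e^{i(x-y)s}\,ds .
\]
This is the rescaled Szeg\H{o} kernel of the upper half-plane at the points $x+i$. It is a Toeplitz matrix whose symbol is bounded by $4\pi/(1-e^{-4\pi})<13$. So (CM) holds with $C=13$.

Choose disjoint intervals of integers $I_p$ with $|I_p|=p$. Let $R_p=[\,|k(x,y)|\,]_{x,y\in I_p}-I$, let $\lambda_p$ be its largest eigenvalue, and put $\eta_p=1/(1+\lambda_p)$. Every row sum of $R_p$ is at least $\sum_{1\le j\le p/2}2/(j+2)$, so $\eta_p\to0$. Fix $p_0$ such that $\eta_p\le1/(26N)$ for $p\ge p_0$, and set
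\[
\Lambda=X=\bigcup_{p\ge p_0}I_p,\qquad\ell=\bigoplus_{p\ge p_0}(I-\eta_pR_p).
\]
The smallest eigenvalue of the $p$th block is $\eta_p$. Thus $\ell$ is a kernel and $G_\Lambda(\ell)$ is not bounded below. By Lemma \ref{gram}(a), $\Lambda$ is not interpolating.

The inverse $P$ of the $p$th block satisfies $P=I+\eta_pR_p+\eta_p^2R_pPR_p$ and $\|P\|=1/\eta_p$. Hence
\[
P_{xx}\le1+\eta_p\sum_{y\ne x}|k(x,y)|^2\le1+12\eta_p\le2 .
\]
By \eqref{inv}, $\Lambda$ is strongly separated by $\ell$.

It remains to prove the $N$-point Pick property. The entrywise quotient $g=\ell/k$ is Hermitian and block diagonal. Its diagonal entries are $1$, and its other entries in the $p$th block have modulus $\eta_p$. Let $E\subset X$ with $|E|\le N$. Then $G_E(g)\ge\frac12I$. Define
\[
g'(x,y)=\sum_{u,v\in E}g(x,u)\big(G_E(g)^{-1}\big)_{uv}\,g(v,y).
\]
This function is positive semi-definite and block diagonal, and it equals $g(x,y)$ if $x\in E$ or $y\in E$. Moreover, $g'(x,x)\le2N\eta_p^2$ for $x\in I_p\setminus E$. Taking the Schur product of $g'$ with $13I-k\ge0$ shows that, on $I_p\setminus E$,
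\[
g'k\le26N\eta_p^2I\le\eta_pI\le\ell .
\]
The rows and columns of $\ell-g'k$ indexed by $E$ vanish. Therefore $\ell-g'k$ is positive semi-definite on $X$.

Now let $\phi:E\to\CC$ satisfy $N_\phi\ge0$. Since $\ell=g'k$ on $E\times E$, the result quoted above extends $\phi$ to the set $\{x:g'(x,x)>0\}$ so that $\big(g'(x,y)-\phi(x)\overline{\phi(y)}\big)k(x,y)$ is positive semi-definite. This positivity persists on $X$ if we put $\phi=0$ elsewhere. Adding $\ell-g'k$ shows that $\phi$ is a contractive multiplier from $\HH_k$ to $\HH_\ell$.
\end{proof}

\end{document}
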